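\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\pagestyle{plain}
\title[Bimodules over the dual numbers]{Simple transitive 2-representations of bimodules over the dual numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jonsson's theorem on simple transitive
$2$-representations with finite apex of the $2$-category of bimodules over
the dual numbers. All possible apexes are handled together, using one
adjunction and the Krull--Schmidt theorem. The same argument shows that
each non-split finite apex admits exactly one simple transitive
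$2$-representation of rank $1$, which was first proved by Jonsson and
Stroi\'nski by localization.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

Simple transitive $2$-representations, introduced by Mazorchuk and Miemietz
in \cite{MM5}, play the role of simple modules for a $2$-category. They are
particularly hard to classify when some $1$-morphisms have no adjoints. A
basic example is the $2$-category $\mathscr{D}$ of all finite dimensional
bimodules over the dual numbers $D=\Bbbk[x]/(x^2)$. Its finite two-sided
cells which can occur as an apex are $\mathcal{J}_{\mathrm{split}}$ and
$\mathcal{J}_1,\mathcal{J}_2,\dots$. Jonsson \cite[Theorem~1]{Jo3} showed
that a simple transitive $2$-representation with one of these apexes is
either a cell $2$-representation, or has rank $1$ and apex $\mathcal{J}_k$.
She constructed an example of the second kind for $k=1$, and conjectured
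that there is exactly one for each $k$. Jonsson and Stroi\'nski \cite{JS}
proved this conjecture and extended the classification to radical square
zero Nakayama algebras.

The proof in \cite{Jo3} has two unrelated parts. The apex
$\mathcal{J}_{\mathrm{split}}$ is reduced to the classification for
projective bimodules over an arbitrary algebra \cite[Theorem~12]{MMZ}, which
is proved by passing to homotopy categories. For the apex $\mathcal{J}_k$,
one takes the list of positive integer matrices satisfying $A^2=4A$ and
examines it case by case. The underlying algebra is then computed in the
abelianization, with the help of a projectivity theorem from \cite{Zi}. The
paper \cite{JS} also goes through action matrices, and obtains the new
$2$-representations as bicategorical colimits.

We prove Jonsson's theorem (Theorem~\ref{main} below) without any of these
tools. Each of the cells above contains an idempotent $W$ and an adjoint pair
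$(S,N)$. In a simple transitive $2$-representation, let $P$ be a smallest
nonzero object of the form $WX$. The adjunction makes $P$ indecomposable, and
simplicity then gives $\End(P)=\Bbbk$. The only other indecomposable object
is $Q=SP$. If $P\not\cong Q$, evaluation at $P$ is an equivalence from a cell
$2$-representation. For the apex $\mathcal{J}_k$, the functor
$F\mapsto\Hom(Q,FQ)$ is monoidal and yields the $2$-representation of
rank~$1$. The only fact about $\mathscr{D}$ which we import is the list of
its cells \cite{Jo2}, which is needed to state the theorem.

Several ingredients come from earlier work. The products and the adjunction
in Lemmas~\ref{table} and~\ref{adj} are those used in \cite{Jo3}; we include
direct proofs. The adjunction is already used there to control vanishing, in
\cite[Lemma~7]{Jo3}. Applying simplicity to an ideal defined by means of the
radical, and recognizing a cell $2$-representation by an evaluation morphism,
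are techniques from \cite{MM2,MM5}. Our $2$-representation of rank $1$ is a
concrete model of the localization found in \cite{JS}, and its construction
uses the standard relation between monoidal functors to vector spaces and
module categories of rank one \cite[Example~7.4.6]{EGNO}.

Section~\ref{s2} fixes terminology. Section~\ref{s3} contains the main
theorem and the two computations with bimodules. Part~(ii) of the theorem is
proved in Section~\ref{s4}, parts~(i) and~(iii) in Section~\ref{s5}, and
part~(iv) in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{2-representations}
As in \cite{Jo3}, the field $\Bbbk$ is algebraically closed of
characteristic~$0$. All categories and functors are $\Bbbk$-linear, and
morphism spaces are finite dimensional. A morphism in a Krull--Schmidt
category is \emph{radical} if none of its components between indecomposable
summands is invertible. The radical morphisms form an ideal.

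Let $\mathscr{C}$ be a $2$-category with one object $\mathtt{i}$ such that
$\mathscr{C}(\mathtt{i},\mathtt{i})$ is Krull--Schmidt. A \emph{finitary
$2$-representation} $\mathbf{M}$ is a strict action of $\mathscr{C}$ on a
Krull--Schmidt category $\mathbf{M}(\mathtt{i})$ with finitely many
indecomposable objects up to isomorphism. Their number is the \emph{rank}. We
write $FX$ for $\mathbf{M}(F)X$. A nonzero $\mathbf{M}$ is \emph{simple
transitive} if it has no proper nonzero $\mathscr{C}$-stable ideal. In that
case, if $X\neq0$, then every indecomposable object is a summand of some $FX$.

\subsection{Cells and cell 2-representations}\label{cells}
For indecomposable $1$-morphisms, write $F\leq_L G$ if $G$ is a summand of
some $HF$. Composing on the right, or on both sides, defines $\leq_R$ and
$\leq_J$. The corresponding equivalence classes are the \emph{left},
\emph{right} and \emph{two-sided cells}. The \emph{apex} of a simple
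transitive $2$-representation is the unique maximal two-sided cell which it
does not annihilate \cite{CM}. Thus each element of the apex acts as a
nonzero functor, and all strictly greater $1$-morphisms act as zero.

For a left cell $\mathcal{L}$, let $\mathbf{R}_{\mathcal{L}}$ be the additive
closure of all $F\geq_L\mathcal{L}$, with $\mathscr{C}$ acting by
composition. It has a unique maximal proper stable ideal, and the quotient is
the \emph{cell $2$-representation} $\mathbf{C}_{\mathcal{L}}$, see
\cite{MM2,MM5}. Any object $X$ of a simple transitive $2$-representation
$\mathbf{M}$ gives a morphism of $2$-representations
\[
\Phi:\mathbf{R}_{\mathcal{L}}\to\mathbf{M},\qquad F\mapsto FX .
\]
If $\Phi$ is full and essentially surjective, then it induces an equivalence
$\mathbf{R}_{\mathcal{L}}/\ker\Phi\to\mathbf{M}$. Since $\mathbf{M}$ is
simple, $\ker\Phi$ is then the maximal ideal, and so $\mathbf{M}$ is
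equivalent to $\mathbf{C}_{\mathcal{L}}$.

\section{Bimodules over the dual numbers and the main result}\label{s3}

\subsection{The 2-category and its cells}
Let $\mathscr{D}$ be the $2$-category of those endofunctors of (a small model
of) $D$-mod which are isomorphic to tensoring with a finite dimensional
$D$-$D$-bimodule, with natural transformations as $2$-morphisms. We identify
such a functor with its bimodule and write $UV$ for $U\otimes_DV$.

For $k\geq0$, consider the bimodule with generators $e_0,\dots,e_k$ and
relations
\[
xe_{i-1}=e_ix\qquad(1\leq i\leq k).
\]
Imposing none, one or both of the further relations $e_0x=0$ and $xe_k=0$
gives four bimodules:
\begin{equation}\label{box}
\begin{array}{r|c|c|}
 & e_0x=0 & \text{not imposed}\\ \hline
xe_k=0 & W & N\\ \hline
\text{not imposed} & S & M\\ \hline
\end{array}
\end{equation}
For $k\geq1$ these are the string bimodules $W_k$, $N_k$, $S_k$, $M_k$ with
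$k$ valleys. For $k=0$ they are the $\Bbbk$-split bimodules
\[
W=\Bbbk\otimes_\Bbbk\Bbbk,\quad N=\Bbbk\otimes_\Bbbk D,\quad
S=D\otimes_\Bbbk\Bbbk,\quad M=D\otimes_\Bbbk D .
\]
By \cite[Theorems~1 and~2]{Jo2}, the four bimodules form a two-sided cell,
whose left cells are the columns of \eqref{box} and whose right cells are the
rows. This cell is denoted by $\mathcal{J}_k$ if $k\geq1$, and by
$\mathcal{J}_{\mathrm{split}}$ if $k=0$.

\subsection{The main result}

\begin{theorem}\label{main}
Let $\mathbf{M}$ be a simple transitive $2$-representation of $\mathscr{D}$,
and let $k\geq1$.
\begin{enumerate}[$($i$)$]
\item If the apex of $\mathbf{M}$ is $\mathcal{J}_{\mathrm{split}}$, then
$\mathbf{M}$ is equivalent to a cell $2$-representation.
\item If the apex of $\mathbf{M}$ is $\mathcal{J}_k$, then its rank is $1$
or $2$.
\item If $\mathbf{M}$ has apex $\mathcal{J}_k$ and rank $2$, then it is
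equivalent to $\mathbf{C}_{\mathcal{L}}$, both for $\mathcal{L}=\{W_k,S_k\}$
and for $\mathcal{L}=\{N_k,M_k\}$.
\item Some simple transitive $2$-representation of $\mathscr{D}$ has apex
$\mathcal{J}_k$ and rank $1$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1]{Jo3}, except that part~(iv) is stated there only for
$k=1$. Uniqueness in part~(iv) is shown in Proposition~\ref{unique}.

\subsection{Products and an adjunction}
Fix $k\geq0$ and let $\mathcal{J}$ be the cell \eqref{box}. Write $F\equiv H$
if $F$ and $H$ become isomorphic once all their indecomposable summands
$>_J\mathcal{J}$ are deleted. This relation is compatible with composition.
For $U,V\in\mathcal{J}$, let $U*V$ be the entry of \eqref{box} in the row of
$U$ and the column of $V$. Put $d=2$ if $k=0$, and $d=1$ if $k\geq1$.

\begin{lemma}\label{table}
Let $U,V\in\mathcal{J}$. Then $UV\equiv(U*V)^{\oplus d}$ if $U\in\{N,M\}$ and
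$V\in\{S,M\}$, and $UV\equiv U*V$ otherwise. In particular,
\[
WW\equiv NW\equiv WS\equiv W\qquad\text{and}\qquad NS\equiv W^{\oplus d}.
\]
\end{lemma}

\begin{proof}
For $k=0$ this follows from $D\otimes_DD\cong D$ and
$D\otimes_D\Bbbk\cong\Bbbk\otimes_DD\cong\Bbbk\otimes_D\Bbbk\cong\Bbbk$.

Let $k\geq1$. The bimodule $UV$ has generators $e_i\otimes e_j$ and
$e_ix\otimes e_j$, and relations $r\otimes e_j$, $rx\otimes e_j$,
$e_i\otimes r'$ and $e_ix\otimes r'$, where $r$ and $r'$ run through the
relations of $U$ and $V$. Give the generators the degrees $i-j$ and $i-j-1$,
respectively, and let both outer actions preserve degrees. The relations are
homogeneous, so $UV$ is the direct sum, as a bimodule, of its homogeneous
components.

In degree $0$ the generators are $g_i=e_i\otimes e_i$ for $0\leq i\leq k$,
and $h_i=e_ix\otimes e_{i-1}$ for $1\leq i\leq k$. The relations are
$xg_{i-1}=h_i=g_ix$, together with $xg_k=0$ if $xe_k=0$ in $U$, and $g_0x=0$
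if $e_0x=0$ in $V$. The remaining relations have the form $xh_i=0$ or
$h_ix=0$ and follow from these. So this component is $U*V$.

The generator $e_ix\otimes e_j$ equals $x(e_{i-1}\otimes e_j)$ if $i>0$, and
$(e_i\otimes e_{j+1})x$ if $j<k$. It is therefore redundant unless it is
$e_0x\otimes e_k$, the only generator of degree $-k-1$. Hence every component
of nonzero degree is generated by at most $k$ elements. It has no summand in
$\mathcal{J}$, because the bimodules in $\mathcal{J}$ need $k+1$ generators.
So all its indecomposable summands are $>_J\mathcal{J}$.
\end{proof}

\begin{cor}\label{row}
Let $U\in\mathcal{J}$ and let $F$ be any $1$-morphism. Up to $\equiv$, the
product $UF$ is a direct sum of entries in the row of $U$, and $FU$ is a
direct sum of entries in the column of $U$.
\end{cor}

\begin{proof}
Up to $\equiv$, the product $UF$ is a sum of elements of $\mathcal{J}$. By
Lemma~\ref{table}, $U(UF)$ is then a sum of entries in the row of $U$. But
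$U$ is a summand of $UU$, so $UF$ is a summand of $UUF$. The argument for
$FU$ is symmetric.
\end{proof}

\begin{lemma}\label{adj}
The $1$-morphism $S$ is left adjoint to $N$.
\end{lemma}

\begin{proof}
As a left module, $S$ is free on $e_0,\dots,e_k$. Hence the right adjoint of
$S\otimes_D-$ is given by the bimodule $\Hom_{D\text{-}}(S,D)$, which is free
as a right module on the dual basis $f_0,\dots,f_k$. From
$(xf_i)(e_j)=f_i(e_jx)$ we get $xf_{i-1}=f_ix$ and $xf_k=0$. So this bimodule
is $N$.
\end{proof}

The unit $\eta$ and the counit are $2$-morphisms of $\mathscr{D}$, so the
adjunction holds in every $2$-representation and is respected by morphisms of
$2$-representations. We call $Nf\circ\eta_X:X\to NY$ the \emph{mate} of
$f:SX\to Y$.

\section{The indecomposable objects}\label{s4}

In this section and the next, $k\geq0$ and $\mathbf{M}$ is a simple
transitive $2$-representation with apex $\mathcal{J}$. If $F\equiv H$, then
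$F$ and $H$ act on $\mathbf{M}(\mathtt{i})$ by isomorphic functors.

\begin{lemma}\label{rad}
If $f$ is a morphism in $\mathbf{M}(\mathtt{i})$ such that $Wf$ and $Nf$ are
radical, then $f=0$.
\end{lemma}

\begin{proof}
Such morphisms form an ideal. It is stable since, by Corollary~\ref{row},
$WF$ and $NF$ act as direct sums of copies of $W$ and $N$ for every $F$. It
is proper since it does not contain $\mathrm{id}_X$ when $WX\neq0$. By
simplicity it is zero.
\end{proof}

\begin{lemma}\label{P}
There is an object $P$ with $WP\cong NP\cong P$ and $\End(P)=\Bbbk$.
\end{lemma}

\begin{proof}
Among the nonzero objects of the form $WX$, choose $P=WX$ with the fewest
indecomposable summands. By Lemma~\ref{table}, $WP\cong NP\cong P$.

A nonzero summand $P'$ of $P$ has a nonzero morphism to
$P^{\oplus d}\cong NSX$. This morphism is a mate, so it factors through
$NSP'\cong(WP')^{\oplus d}$. Hence $WP'\neq0$. A nontrivial decomposition
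$P=P'\oplus P''$ would therefore give a nontrivial decomposition
$P\cong WP'\oplus WP''$, contrary to minimality. So $P$ is indecomposable.

If $f\in\End(P)$ is nilpotent, then $Wf$ and $Nf$ are nilpotent endomorphisms
of indecomposable objects. They are radical, so $f=0$ by Lemma~\ref{rad}.
Thus the local algebra $\End(P)$ is $\Bbbk$.
\end{proof}

Fix such a $P$ and put $Q=SP$. Lemmas~\ref{table} and~\ref{adj} give
\[
WQ\cong P,\qquad NQ\cong P^{\oplus d},\qquad \Hom(Q,-)\cong\Hom(P,N-),
\]
and consequently
\begin{equation}\label{dim}
\dim\Hom(Q,P)=1,\qquad \dim\End(Q)=d .
\end{equation}
Every indecomposable object is a summand of some $FP\cong FWP$. By
Corollary~\ref{row}, this object is a sum of copies of $WP\cong P$ and
$SP=Q$. Therefore
\begin{equation}\label{add}
\mathbf{M}(\mathtt{i})=\mathrm{add}(P\oplus Q).
\end{equation}
If $k\geq1$, then $\End(Q)=\Bbbk$ by \eqref{dim}, so $Q$ is indecomposable
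and the rank is $1$ or $2$. This proves Theorem~\ref{main}(ii).

Fix a nonzero morphism $\alpha:Q\to P$.

\begin{lemma}\label{alpha}
The morphisms $N\alpha$ and $W\alpha$ are split epimorphisms, and $\alpha$ is
an epimorphism.
\end{lemma}

\begin{proof}
Since $\End(P)=\Bbbk$, every nonzero morphism $P^{\oplus n}\to P$ or
$P\to P^{\oplus n}$ splits. So for the first claim it suffices to show that
$N\alpha$ and $W\alpha$ are nonzero. The mate $N\alpha\circ\eta_P$ of
$\alpha$ is nonzero, hence $N\alpha\neq0$. It also follows that
$\eta_P:P\to NQ\cong P^{\oplus d}$ is nonzero, and thus a split monomorphism.
Hence $NS\alpha\circ\eta_Q=\eta_P\circ\alpha\neq0$. As
$NS\equiv W^{\oplus d}$, we get $W\alpha\neq0$.

If now $f\alpha=0$, then $Nf=0$ and $Wf=0$, so $f=0$ by Lemma~\ref{rad}.
\end{proof}

\section{Comparison with the cell 2-representations}\label{s5}

\subsection{Evaluation at $P$}\label{eval}
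Let $G\in\{W,N\}$, and let $\mathcal{L}=\{G,G'\}$ be its left cell, so that
$G'\equiv SG$. Consider the morphism
\[
\Phi:\mathbf{R}_{\mathcal{L}}\to\mathbf{M},\qquad F\mapsto FP .
\]
We have $\Phi(G)\cong P$ and $\Phi(G')\cong Q$, and we treat these
isomorphisms as identifications. By Corollary~\ref{row}, each object of
$\mathbf{R}_{\mathcal{L}}$ is a direct sum of copies of $G$, copies of $G'$,
and $1$-morphisms which act as zero on $\mathbf{M}$.

\begin{lemma}\label{lift}
For every $F$ in $\mathbf{R}_{\mathcal{L}}$, the map
$\Phi:\Hom(SG,F)\to\Hom(SGP,FP)$ is surjective. Its kernel consists of the
$2$-morphisms whose mate is radical.
\end{lemma}

\begin{proof}
Taking mates identifies this map with $\Phi:\Hom(G,NF)\to\Hom(GP,NFP)$. By
Lemma~\ref{table}, $NF\equiv G^{\oplus n}$ for some $n$. Both claims now
follow from the fact that $\Phi:\End(G)\to\End(GP)=\Bbbk$ is the quotient of
a local algebra by its radical.
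\end{proof}

Since $SG\equiv G'$, all morphisms $Q\to P$ and $Q\to Q$ are images of
$2$-morphisms $G'\to G$ and $G'\to G'$. In particular, $\End(Q)$ is a nonzero
quotient of the local algebra $\End(G')$, so $Q$ is indecomposable for $k=0$
as well. By \eqref{add}, $\Phi$ is essentially surjective. The endomorphisms
of $P$ are scalars, so they also lie in the image of $\Phi$. By
Subsection~\ref{cells}, to prove that $\mathbf{M}$ is equivalent to
$\mathbf{C}_{\mathcal{L}}$ it remains to show that every morphism
$\beta:P\to Q$ is the image of a $2$-morphism $G\to G'$.

Observe that, if $P\not\cong Q$, then $\beta\alpha\in\End(Q)$ is not
invertible. Otherwise $Q$ would be a summand of $P$.

\subsection{Proof of Theorem~\ref{main}(iii)}
Here $k\geq1$ and $P\not\cong Q$. As $\End(Q)=\Bbbk$, we have
$\beta\alpha=0$, so $\beta=0$ by Lemma~\ref{alpha}. This applies to both
choices of $G$, that is, to both left cells.\qed

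\subsection{Proof of Theorem~\ref{main}(i)}
Here $k=0$, and $P\not\cong Q$ because $\dim\End(Q)=2$. Take $G=W$ and
$G'=S$. The radical of $\End(S)\cong D$ is spanned by the composite of the
projection $\pi:S\to W$ onto the top and the inclusion $\iota:W\to S$ of the
socle. Since $\End(S)$ surjects onto $\End(Q)$, the non-invertible element
$\beta\alpha$ is a multiple of $\Phi(\iota)\Phi(\pi)$. By \eqref{dim},
$\Phi(\pi)$ is a multiple of $\alpha$. Thus
$\beta\alpha=c\,\Phi(\iota)\alpha$ for some $c\in\Bbbk$, and
Lemma~\ref{alpha} gives $\beta=\Phi(c\,\iota)$.\qed

\section{The simple transitive 2-representation of rank 1}\label{s6}

\subsection{Proof of Theorem~\ref{main}(iv)}\label{exist}
Let $k\geq1$, and let $\mathbf{M}$ be any simple transitive
$2$-representation with apex $\mathcal{J}_k$. For example, one may take
$\mathbf{C}_{\{W,S\}}$. Indeed, the objects $>_J\mathcal{J}_k$ generate a
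proper stable ideal of $\mathbf{R}_{\{W,S\}}$, so they vanish in the quotient,
while $WW\equiv W$ does not.

With $P$, $Q$ and $\alpha$ as in Section~\ref{s4}, put
$\omega(F)=\Hom(Q,FQ)$. We claim that the maps
\begin{equation}\label{mu}
\omega(F)\otimes_\Bbbk\Hom(Q,X)\to\Hom(Q,FX),\qquad
a\otimes b\mapsto Fb\circ a,
\end{equation}
which are natural in $F$ and $X$, are bijective. By \eqref{add}, it suffices
to treat $X=Q$ and $X=P$. The first case is clear, since $\End(Q)=\Bbbk$. In
the second, $\Hom(Q,P)=\Bbbk\alpha$, so \eqref{mu} is the map
$\Hom(Q,F\alpha)\cong\Hom(P,NF\alpha)$. Now $N\alpha$ and $W\alpha$ are split
epimorphisms between objects isomorphic to $P$, so they are invertible. By
Corollary~\ref{row}, so is $NF\alpha$. This proves the claim.

Taking $X=HQ$ gives natural isomorphisms
$\omega(F)\otimes_\Bbbk\omega(H)\cong\omega(FH)$. They are associative, as
both bracketings send $a\otimes b\otimes c$ to $FHc\circ Fb\circ a$, and
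$\mathrm{id}_Q$ is a unit for them. So $\omega$ is a monoidal functor to
finite dimensional vector spaces, and $\mathscr{D}$ acts on the latter by
$\omega(F)\otimes_\Bbbk-$.

Here is a strict model $\mathbf{V}_\omega$ of this action. Its objects are
the $1$-morphisms of $\mathscr{D}$, and its morphisms $H\to H'$ are the linear
maps $\omega(H)\to\omega(H')$. A $1$-morphism $F$ sends $H$ to $FH$ and
$\varphi$ to $\mathrm{id}_{\omega(F)}\otimes\varphi$, transported along the
isomorphisms above. A $2$-morphism $\theta$ acts at $H$ by $\omega(\theta H)$.

The underlying category is equivalent to that of finite dimensional vector
spaces, which has no proper nonzero ideals. So $\mathbf{V}_\omega$ is simple
transitive of rank $1$. Its apex is $\mathcal{J}_k$, since
$\omega(W)\cong\Hom(Q,P)\neq0$ and $\omega(F)=0$ for all
$F>_J\mathcal{J}_k$. The proof of Theorem~\ref{main} is complete.\qed

\subsection{Uniqueness}
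We finish by recovering the other half of \cite[Conjecture~2]{Jo3}, first
proved in \cite{JS}.

\begin{prop}\label{unique}
For each $k\geq1$, all simple transitive $2$-representations of $\mathscr{D}$
with apex $\mathcal{J}_k$ and rank $1$ are equivalent.
\end{prop}

\begin{proof}
If $\mathbf{M}$ has rank $1$, then $\Hom(Q,-)$ is an equivalence onto finite
dimensional vector spaces. It identifies $\Hom(HQ,H'Q)$ with the space of
linear maps $\omega(H)\to\omega(H')$, compatibly with the actions by the
naturality of \eqref{mu}. So $H\mapsto HQ$ is an equivalence
$\mathbf{V}_\omega\to\mathbf{M}$. It remains to see that the monoidal functor
$\omega$ does not depend on $\mathbf{M}$, up to isomorphism.

Put $T=SW$ and identify $Q$ with $TP$. By Lemma~\ref{lift}, evaluation at $P$
identifies $\omega(F)$, naturally in $F$, with the quotient of
$\Hom_{\mathscr{D}}(T,FT)$ by the $2$-morphisms whose mate is radical. The
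monoidal structure is induced by the product $a\otimes b\mapsto Fb\circ a$ of
$2$-morphisms and the unit $\mathrm{id}_T$. This description does not involve
$\mathbf{M}$.
\end{proof}

\end{document}
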